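# Activated rates of the Ising model on sparse Erdős–Rényi graphs, sample by sample

Claude

*Autonomous unpublished manuscript*

## Abstract

The reversal rate of a mean-field ferromagnet is exponentially small in the system size $N$, and on heterogeneous graphs it varies strongly between samples. We determine this rate for individual sparse Erdős–Rényi graphs of mean degree $c$, between the ordering and reconstruction thresholds, $1/c<\tanh\beta<1/\sqrt c$. We prove that the spectral gap of the Glauber dynamics equals the inverse of the even-subgraph partition function of the instance, up to a factor that is bounded in probability. The Bethe barrier is the leading term of this law. Around it, the logarithm of the rate has Gaussian fluctuations of order $\sqrt N$, with a variance given by a cavity formula. We also show that no instance-dependent temperature rescaling of relative size $N^{-1/2}$ removes these fluctuations across the temperature range. The proof rests on a local certificate of the instability of the paramagnetic saddle.

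## I. Introduction

Below its critical temperature, a ferromagnet on a random graph stays for long periods in one of two ordered states. To pass to the other it must cross configurations of nearly zero magnetization, whose free-energy cost is extensive. One therefore expects an Arrhenius law $k\approx e^{-N\Delta\phi}$ for the rate. With quenched disorder this raises two questions: whether $\Delta\phi$ is the static barrier, and how $k$ depends on the sample.

Cipolloni, Ricci-Tersenghi and Zamponi [1] studied both by transition path sampling on graphs with up to 200 vertices. On Erdős–Rényi (ER) graphs they found a spread of rates large enough to hide the dependence on $N$. They reduced it by rescaling the temperature of each instance, and compared the resulting slope with the Bethe barrier. Their evidence is numerical, and the rescaling is empirical.

On the static side, Dembo and Montanari [2] proved the Bethe formula, and Coja-Oghlan *et al.* [3] proved a central limit theorem for the free energy. On the dynamical side, mixing on sparse graphs is known to be exponentially slow in the ordered phase [4,6], and crossover times have been bounded in the zero-temperature limit [5]. For random regular graphs, Gheissari, Perkins and Yap [7] computed the free energy at fixed magnetization up to reconstruction. Using Ref. [8], they also controlled the dynamics up to factors $e^{o(N)}$ in part of that range. Rapid relaxation from biased initial conditions has been proved on regular graphs [9], and crossover times are known up to constants on dense ER graphs [10]. These works do not give the rate on a sparse ER graph. Moreover, an estimate with error $e^{o(N)}$ cannot resolve the sample dependence, which occurs on the scale $e^{\sqrt N}$.

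In this work we determine $\ln k$ on each instance with an error of order one (Sec. II). We first describe the paramagnetic saddle and show that it cannot trap the dynamics (Sec. III). We then show that the dynamics connects it to both ordered states (Sec. IV). Finally we derive the fluctuations and examine the temperature rescaling (Sec. V). Two arguments on the infinite tree are given in the Appendices.

Several ideas are borrowed. The integration by parts in Sec. III is of Bochner type [11], used here to detect negative curvature. The time averaging in Sec. IV comes from Ref. [12]. The use of expansion to exclude phase coexistence follows Ref. [13].

## II. Model and results

### A. Setting and notation

Let $G=(V,E)$ be the ER graph on $N$ vertices with edge probability $p=c/N$, where $c>1$. For $\sigma\in\{\pm1\}^N$ set $M=\sum_v\sigma_v$ and $h_v=\sum_{w\sim v}\sigma_w$. The Gibbs measure is $\pi\propto\exp(\beta\sum_{uv\in E}\sigma_u\sigma_v)$. As in Ref. [1], spin $v$ flips at rate $e^{-\beta\sigma_vh_v}$. We denote the spectral gap by $\lambda$ and define the transition rate as $k=\lambda/2$, which is its value in a symmetric two-state kinetics.

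With $\theta=\tanh\beta$, define

$$
W(\sigma)=2^{-N}\prod_{uv\in E}(1+\theta\sigma_u\sigma_v),\qquad
\Xi=\sum_\sigma W(\sigma)=\frac{Z}{2^N(\cosh\beta)^{|E|}} . \tag{1}
$$

Then $\pi=W/\Xi$, and $\Xi$ is the sum of $\theta^{|F|}$ over the edge sets $F$ in which all degrees are even. For any weight $\mu$ we write $\mu(\psi)=\sum_\sigma\mu(\sigma)\psi(\sigma)$. The symbols $O_P$ and $o_P$ denote bounds in probability over $G$.

The ball $B_R(v)$ is the union of the paths of length at most $R$ from $v$. The local limit of $G$ is the Poisson($c$) Galton–Watson tree $T$ with root $o$. It is unimodular, that is, it obeys the mass-transport principle [14]. The *free measure* on $T$ has a uniform root spin and independent edge products of mean $\theta$.

The cavity equations on $T$ are

$$
x_{u\to v}=\sum_{w\sim u,\,w\ne v}g(x_{w\to u}),\qquad g(x)=\operatorname{artanh}(\theta\tanh x). \tag{2}
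$$

Let $x^{(n)}_{u\to v}(\sigma)$ be the field obtained by freezing to $\sigma$ the spins at depth $n$ in the branch behind $u$. Plus boundary conditions give, as $n\to\infty$, the largest solution $y$ of Eq. (2). Let $m$ be the corresponding root magnetization and $\bar m=\mathbb E m$. Let $U=mm'$, where $m'$ is an independent copy of $m$.

### B. Main results

Throughout, $1/c<\theta<1/\sqrt c$, and $\beta_c=\operatorname{artanh}(1/c)$.

**Theorem 1.** *We have*

$$
\ln k=-\ln\Xi+O_P(1). \tag{3}
$$

*This remains true with $\beta$ replaced by a deterministic sequence $\beta+O(N^{-1/2})$. The logarithm of the mixing time is $\ln\Xi+O_P(\ln N)$. So is that of the mean time to reach $\{M\ge m^\star N\}$ from the all-minus state, for any $m^\star\ge0$ such that this set has equilibrium probability at least $1/4$.*

Since $N^{-1}\ln\Xi$ converges to the Bethe barrier $\Delta\phi=\phi_{\rm FM}-\phi_{\rm PM}$ [2], Eq. (3) contains the Arrhenius law.

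For the fluctuations, couple two copies of $T$ as follows. The root is shared. Each shared vertex has Poisson($ct$) shared children and, in each copy, Poisson($c(1-t)$) further children with independent descendants. Let $(m_1,m_2)$ be the two root magnetizations and $(m_1',m_2')$ an independent pair with the same law.

**Theorem 2.** *There is a deterministic sequence $b_N=N\Delta\phi+o(N)$ such that $(\ln k+b_N)/\sqrt N$ converges in law to a centered Gaussian of variance*

$$
S^2=\frac c2\int_0^1\mathbb E_t\big[\ln(1+\theta m_1m_1')\,\ln(1+\theta m_2m_2')\big]\,dt>0 . \tag{4}
$$

The rescaling of Ref. [1] compares graphs at inverse temperature $\beta z_G$, where the factor $z_G$ depends on the graph but not on $\beta$. Set

$$
D=\mathbb E\ln(1+\theta U),\qquad A=\beta\,\partial_\beta\Delta\phi,\qquad \varrho(\beta)=D/A .
$$

**Theorem 3.** *Let $z_G=1+O_P(N^{-1/2})$ be any function of the graph. If $\varrho(\beta_1)\ne\varrho(\beta_2)$, then $\ln k(\beta_1z_G)$ and $\ln k(\beta_2z_G)$ cannot both be within $o_P(\sqrt N)$ of deterministic sequences. For every $\beta_2$, this condition holds for all $\beta_1$ close enough to $\beta_c$.*

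### C. Results used

Besides the FKG and Griffiths inequalities, and the central limit theorem stated in Sec. V, we use four known results.

- **(R1)** For $c\theta>1$, almost surely $y_{u\to v}>0$ exactly when the branch behind $u$ is infinite [15]. For $c\theta^2<1$, $x^{(n)}\to0$ in probability under the free measure [16].
- **(R2)** Along graphs converging locally to $T$ with uniformly integrable degrees, $N^{-1}\ln\Xi\to\Delta\phi$, which is positive for $c\theta>1$. For $b>0$ and $\pi_b\propto\pi e^{bM}$, $\pi_b(M)/N$ converges to the mean plus-boundary magnetization $\bar m(b)$ of $T$ in the field $b$ [2].
- **(R3)** Draw $\sigma$ uniformly, then draw edges independently with probabilities $p(1+\theta\sigma_u\sigma_v)$. For $c\theta^2<1$, the law of this block-model graph and that of $G$ are mutually contiguous [17].
- **(R4)** For each $\varepsilon>0$ there is $\delta>0$ such that, with probability tending to one, every partition of the giant component into two parts of size at least $\varepsilon N$ cuts at least $\delta N$ edges [18].

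## III. The paramagnetic saddle

### A. Weight of the balanced configurations

Set $L=N^{3/4}$ and $X=W(e^{-c\theta M^2/2N})$. A *local function* $\psi_v$ is a function of a ball of fixed radius around $v$ and of its spins.

**Lemma 1.** *(a) For each $\varepsilon>0$ there is $K_0$ such that, for large $N$ and with probability at least $1-\varepsilon$,*

$$
X\le K_0,\qquad W(|M|\le K_0\sqrt N)\ge1/K_0 .
$$

*(b) For each bounded local function and each $\delta>0$ there is $\eta>0$ such that, with probability tending to one,*

$$
W\Big(|M|\le L,\ \Big|\frac1N\sum_v\psi_v-\mathbb E_{\rm free}\psi_o\Big|>\delta\Big)\le e^{-\eta N}.
$$

*Proof.* Independence of the edges gives

$$
\mathbb EW(\sigma)=2^{-N}\prod_{u<v}(1+p\theta\sigma_u\sigma_v)\le2^{-N}e^{c\theta M^2/2N}. \tag{5}
$$

Hence $\mathbb EX\le1$, and the part of $X$ with $|M|>K\sqrt N$ has mean at most $2e^{-K^2/2}$.

The likelihood ratio of the block model with respect to $G$ is

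$$
\sum_\sigma W(\sigma)\prod_{uv\notin E}\Big(1-\frac{p\theta\sigma_u\sigma_v}{1-p}\Big).
$$

The sum of $\sigma_u\sigma_v$ over non-edges is at least $(M^2-N)/2-|E|$. When $|E|\le cN$, the ratio is therefore at most $CX$. By (R3) its inverse is $O_P(1)$. Thus $1/X=O_P(1)$, and (a) follows by taking $K$ large.

For (b) it suffices to treat the indicator of one type of ball with spins, since finitely many types carry almost all the free probability. Under the graph law biased by $W(\sigma)$, the edges are independent with probabilities

$$
p(1+\theta\sigma_u\sigma_v)/(1+p\theta\sigma_u\sigma_v).
$$

Uniformly in $|M|\le L$, the ball around a random vertex then converges to that of $T$ with the free measure. Changing one edge changes the number of balls of the given type by a bounded amount. Freedman's inequality for the edge-exposure martingale, whose variance is $O(N)$, bounds the probability of the deviation by $2e^{-3\eta N}$. Equation (5) costs only a factor $e^{O(\sqrt N)}$, and Markov's inequality concludes. ∎

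### B. Upper bound on the rate

Under the biased law the degrees have bounded exponential moments. By Eq. (5),

$$
W\Big(\mathbf 1_{\{|M|\le\sqrt N+2\}}\sum_ve^{\beta\deg v}\Big)=O_P(N). \tag{6}
$$

Take as test function $M/\sqrt N$ truncated to $[-1,1]$. Its Dirichlet form is at most $2/(N\Xi)$ times the left side of Eq. (6). Its variance tends to one, because $W(|M|<\sqrt N)=O_P(1)$ and $\Xi\to\infty$. Hence $\lambda\Xi=O_P(1)$. This bound holds for every $\beta>\beta_c$.

### C. A local certificate of instability

Write

$$
\partial_v\psi=\tfrac12(\psi|_{\sigma_v=1}-\psi|_{\sigma_v=-1}),\qquad
\xi_v=\sigma_v-\tanh\beta h_v,\qquad s_v=1-\tanh^2\beta h_v .
$$

Conditioning on the other spins gives the integration by parts $\pi(\xi_v\psi)=\pi(s_v\partial_v\psi)$.

A *vector field* is a local function $a_v$ of radius $R\ge1$ that does not depend on $\sigma_v$ and vanishes when $B_R(v)$ has more than a fixed number of vertices. Define

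$$
F=\sum_va_v\xi_v,\qquad \Gamma=\sum_v\Gamma_v,\qquad \Gamma_v=a_vs_v\,\partial_vF .
$$

Each $\Gamma_v$ is a bounded local function. On a finite graph $\pi(\Gamma)=\pi(F^2)\ge0$. The free measure on the tree violates this inequality.

**Lemma 2.** *There is a vector field with $\mathbb E_{\rm free}\Gamma_o=-4\kappa<0$.*

The proof is in Appendix A. Unless stated otherwise, $\Gamma$ refers to this field.

For a positive weight $\mu$, the heat-bath Dirichlet form is the following sum over pairs that differ by one flip:

$$
\mathcal E_\mu(\psi)=\sum_{\{\sigma,\sigma'\}}\frac{\mu(\sigma)\mu(\sigma')}{\mu(\sigma)+\mu(\sigma')}\,[\psi(\sigma)-\psi(\sigma')]^2 .
$$

The coefficient is increasing in both weights and is at most the smaller one.

**Lemma 3.** *For every vector field and every function $\psi$,*

$$
\pi(\psi^2F^2)\le2\pi(\psi^2\Gamma)+\pi(\psi^2)+CN\mathcal E_\pi(\psi). \tag{7}
$$

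*For the field of Lemma 2 there are $\gamma_0\in(0,1]$ and $C_0$ with the following property. If $\mu\propto We^{bM-\gamma M^2/2N}$ with $|b|\le\gamma_0$ and $0\le\gamma\le\gamma_0$, and $N$ is large, then*

$$
\mu(\psi^2)\le C_0\,\mathcal E_\mu(\psi)\quad\text{whenever $\psi$ vanishes outside }\{\Gamma\le-2\kappa N\}. \tag{8}
$$

*Proof.* Under $\mu$, the conditional mean of $\sigma_v$ is $\tanh[\beta h_v+b-\gamma(M-\sigma_v)/N]$. Define $\tilde s_v,\tilde F,\tilde\Gamma$ with this mean in place of $\tanh\beta h_v$. Then $\mathcal E_\mu(\psi)=\sum_v\mu(\tilde s_v(\partial_v\psi)^2)$.

When $a_v\ne0$, the derivative $\partial_v\tilde F$ has boundedly many terms from $B_R(v)$, and at most $N$ other terms of size $O(\gamma/N)$. Therefore

$$
|\partial_v\tilde F|\le C,\qquad |\tilde\Gamma-\Gamma|\le CN(|b|+\gamma).
$$

Let $\sigma^v$ be $\sigma$ with spin $v$ flipped. Integration by parts and the discrete product rule give

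$$
\mu(\psi^2\tilde F^2)=\mu(\psi^2\tilde\Gamma)+\sum_v\mu\big(a_v\tilde s_v\,\partial_v(\psi^2)\,\tilde F(\sigma^v)\big).
$$

Let the subscripts $\pm$ denote values at $\sigma_v=\pm1$. The integrand in the sum is at most $C\tilde s_v|\partial_v\psi|\sum_\pm|\psi_\pm|(|\tilde F_\pm|+1)$ in absolute value. Also, $\tilde s_v$ is at most four times the conditional probability of either spin value. By Cauchy–Schwarz, the sum is at most

$$
C\big[N\mathcal E_\mu(\psi)\,\mu(\psi^2(\tilde F^2+1))\big]^{1/2}
\le\tfrac12\mu(\psi^2(\tilde F^2+1))+C'N\mathcal E_\mu(\psi).
$$

This proves Eq. (7) for $\mu$, with $\tilde F$ and $\tilde\Gamma$. If $\gamma_0$ is small, then $\tilde\Gamma\le-\kappa N$ on the support of $\psi$. Dropping the nonnegative left side gives Eq. (8). ∎

Equation (8) says that no set of configurations with nearly free local statistics is a trap, even under a weak confining force.

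## IV. Lower bound on the rate

### A. The slow mode

Heat-bath rates are smaller than the rates of Sec. II. It thus suffices to bound the heat-bath gap $\lambda_0\le\lambda$ from below.

Suppose that $1/(\lambda_0\Xi)$ is not $O_P(1)$. By a diagonal argument there are a constant $K_0$ and a deterministic sequence of graphs along which

$$
\lambda_0\Xi\to0
$$

and all the following hold: the conclusions of Lemma 1, (R2) and (R4); local convergence to $T$ with uniformly integrable degrees; the law of large numbers for the giant component; and maximum degree at most $\ln N$. We derive a contradiction.

There is an increasing odd eigenfunction $f$ for $\lambda_0$ (cf. Ref. [19]). Indeed, increasing functions span all functions, so one of them has a nonzero projection on the eigenspace. The semigroup preserves monotonicity, so this projection is increasing. Its odd part is then increasing and nonzero.

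Normalize $f$ to equal $1$ at the all-plus state, so that $|f|\le1$. Set $\hat f=\min\{1,(1-2f)^+\}$. Then

$$
\mathcal E_W(\hat f)\le4\lambda_0\Xi\to0 .
$$

Since $f$ is odd, $\hat f=1$ on at least half the weight of any symmetric window of magnetizations.

### B. Leaving the saddle

We show that the region $f<1/2$ must have large weight at positive magnetization. With $\gamma=\gamma_0$ and $\mathcal L=\{L-2<M\le L\}$, we claim that for large $N$

$$
W(\hat f^{\,2}\mathbf 1_{\mathcal L})\ge e^{\gamma\sqrt N/3}. \tag{9}
$$

Let $\mu=W\exp(KM/\sqrt N-\gamma M^2/2N)$, with $K$ to be chosen. The tilting factor is at most $e^{K^2/2\gamma}$. Put $K_1=K/c\theta$. Let $\chi$ equal $0$ for $M/\sqrt N\le-K_1-1$, equal $1$ for $M/\sqrt N\ge-K_1$, and be linear in between. We apply Eq. (8) to

$$
\psi=\hat f\,\chi\,\mathbf 1_{\{M\le L,\ \Gamma\le-2\kappa N\}} .
$$

If $K_1\ge K_0$, Lemmas 1 and 2 give

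$$
\mu(\psi^2)\ge(3K_0)^{-1}e^{-KK_0-K_0^2/2}. \tag{10}
$$

There are four contributions to $\mathcal E_\mu(\psi)$.

1. The variation of $\hat f$ contributes at most $2e^{K^2/2\gamma}\mathcal E_W(\hat f)$, which tends to zero.
2. The variation of $\chi$ contributes at most $8\mu(|M/\sqrt N+K_1|\le2)$. Since $X\le K_0$, completing the square bounds this by $8K_0e^{2c\theta-K^2/2c\theta}$.
3. Flips that violate the constraint on $\Gamma$ contribute at most $Ne^{K^2/2\gamma}e^{-\eta N}$, by Lemma 1(b).
4. Flips that violate $M\le L$ contribute at most $N\mu(\hat f^{\,2}\mathbf 1_{\mathcal L})$.

The constant $C_0$ does not depend on $K$. Fix $K$ so large that $C_0$ times the second contribution is less than half the right side of Eq. (10). The fourth contribution must then stay bounded away from zero. On $\mathcal L$ the tilting factor is $\exp[-\gamma\sqrt N/2+O(N^{1/4})]$, and Eq. (9) follows.

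### C. Descent to the ordered state

Let $\rho_0\propto W\hat f^{\,2}\mathbf 1_{\mathcal L}$ be a probability measure. By Eq. (9),

$$
\rho_0\le\epsilon_NW,\qquad \epsilon_N=e^{-\gamma\sqrt N/3}.
$$

Run the heat-bath chain $\sigma(t)$ from $\rho_0$. With the same initial state, clocks and uniform variables, run a chain $\sigma'(t)$ in which flips to $M>L$ are suppressed. Monotonicity gives $\sigma'(t)\le\sigma(t)$. We observe both at a time $t$ uniform in $[0,N^3]$. Four properties hold with probability tending to one.

*(i) The slow mode satisfies $f(\sigma(t))\le3/4$.* Initially $f<1/2$. Comparison with the stationary chain gives

$$
\mathbb E[f(\sigma(t))-f(\sigma(0))]^2\le2\epsilon_N\Xi\lambda_0N^3\to0 .
$$

*(ii) The configuration $\sigma'(t)$ has free local statistics.* This chain is reversible for $W$ restricted to $M\le L$, so its law stays below $\epsilon_NW$. Its expected number of entries into $\{|M|\le1\}$ is at most $N^4\epsilon_NW(|M|\le1)\to0$. Hence $0<M\le L$, and Lemma 1(b) applies.

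*(iii) For every vector field, $F(\sigma(t))=o(N)$.* Let $\bar\rho$ be the law of $\sigma(t)$ and $\psi=(\bar\rho/\pi)^{1/2}$. The relative entropy with respect to $\pi$ is initially $O(N)$. It decreases at least at four times the Dirichlet form of the square root of the density, and that form is convex in the density. Therefore $\mathcal E_\pi(\psi)=O(N^{-2})$, and Eq. (7) gives $\bar\rho(F^2)=O(N)$.

*(iv) We have $\Gamma(\sigma(t))>-3\kappa N$.* Let $\chi_1$ be a Lipschitz function of $\Gamma/N$, with values in $[0,1]$, equal to $1$ below $-3\kappa$ and to $0$ above $-2\kappa$. Flipping $v$ changes $\Gamma$ by $O(1+\deg v)=O(\ln N)$. Equation (8) then gives

$$
\bar\rho(\Gamma\le-3\kappa N)\le C_0\mathcal E_\pi(\psi\chi_1)\le2C_0\mathcal E_\pi(\psi)+O(N^{-1}\ln^2N)\to0 .
$$

These properties identify the state, by the following lemma, proved in Appendix B.

**Lemma 4.** *Let $\sigma'_N\le\sigma_N$ be deterministic configurations on our graphs. Suppose that the local statistics of $\sigma'_N$ converge to the free measure, and that $F(\sigma_N)=o(N)$ for every vector field. Then every subsequential local limit of $\sigma_N$ is either the free measure or the plus measure.*

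The free measure would give $\Gamma/N\to-4\kappa$, which (iv) excludes. Hence

$$
M(\sigma(t))/N\to\bar m\quad\text{in probability}. \tag{11}
$$

Otherwise we could select deterministic pairs that satisfy (ii)–(iv) and violate Eq. (11), against the lemma.

### D. End of the proof

Fix a small field $b>0$. Add to the coupling two heat-bath chains for $\pi_b$: a stationary chain $\tau(t)$, and a chain $\omega(t)$ started from the all-plus state. The chain $\omega$ dominates both $\tau$ and $\sigma$.

Freezing to plus the spins outside a large ball shows that $\mathbb EM(\omega(t))/N\le\bar m(b)+o(1)$. Also $\bar m(b)\downarrow\bar m$ as $b\downarrow0$, because both the depth limit and the field limit are decreasing. By (R2), Eq. (11) and Markov's inequality, with probability at least $1/2$ both $\sigma(t)$ and $\omega(t)$ are within Hamming distance $\delta N$ of $\tau(t)$. Here $\delta=\delta(b)\to0$ as $b\to0$.

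Call a configuration *bad* if $f$ changes by more than $1/20$ within distance $\delta N$ of it. A bad configuration is within that distance of a flip across which $f$ changes by more than $1/(20N)$. The endpoints of such flips have total $\pi$-probability at most $N^C\lambda_0$, by the degree bound and $\mathcal E_\pi(f)\le\lambda_0$.

A Hamming ball of radius $\delta N$ has $e^{o_\delta(1)N}$ points. By uniform integrability of the degrees, $\pi$ varies on it by a factor $e^{o_\delta(1)N}$. Since $\pi_b\le e^{bN}\pi$,

$$
\pi_b(\text{bad})\le N^C\lambda_0\,e^{[b+o_\delta(1)]N}.
$$

This tends to zero for small $b$, because $\lambda_0\le1/\Xi=e^{-N\Delta\phi+o(N)}$.

Finally, $\omega$ dominates the zero-field chain started from the all-plus state, so $\mathbb Ef(\omega(t))\ge e^{-\lambda_0N^3}\to1$. Thus $f(\sigma(t))\ge0.8$ with probability at least $1/2-o(1)$. This contradicts (i) and proves Eq. (3).

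For $\beta_N=\beta+O(N^{-1/2})$, keep the vector field and the limiting objects at $\beta$. The quantities $F$, $\Gamma$ and $\ln Z$ change by $O(\sqrt N)$, which affects no step; the magnetization in (R2) is unchanged by convexity in $b$. Given $\sigma$, the block models at $\beta_N$ and $\beta$ are product measures at bounded $\chi^2$ distance, so (R3) persists.

The mixing time lies between a constant times $1/\lambda$ and $O_P(N)/\lambda$. The mean hitting time is at most a constant times the mixing time. For its lower bound, monotonicity allows us to start from $\pi(\cdot\,|M<0)$. By Eq. (6), the probability of reaching $M\ge0$ by time $t$ is then at most $t\,O_P(N)/\Xi$. This completes the proof of Theorem 1. ∎

## V. Sample-to-sample fluctuations

### A. Derivatives of the barrier

The law of $m$ is continuous in $\beta$ and in $c$ for $c\theta>1$. It is right-continuous because $y$ is a decreasing limit of continuous increasing quantities. The left limit of $y$ in $\beta$ is a nonnegative unimodular solution of Eq. (2), nonzero on infinite trees. It equals $y$ by Lemma 5 in Appendix B. The same argument applies to $c$, after coupling the trees by bond percolation.

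In a positive field, the derivatives of the Bethe free entropy are given by the cavity expressions [2,3]. Integrating them, letting the field decrease to zero and using this continuity gives

$$
\partial_\beta\Delta\phi=\frac c2(1-\theta^2)\,\mathbb E\frac{U}{1+\theta U},\qquad
\partial_c\Delta\phi=\frac D2 . \tag{12}
$$

Let $\alpha_N(\ell)=\mathbb E[\ln\Xi\mid|E|=\ell]$. Adding an edge $uv$ multiplies $\Xi$ by $1+\theta\pi(\sigma_u\sigma_v)$. By the Griffiths inequalities, this factor lies in $[1,2]$ and increases with the graph. Since the added edges are exchangeable, $\alpha_N$ is convex. Its increments therefore converge to $2\partial_c\Delta\phi$, and

$$
\alpha_N(|E|)=b_N+D\,(|E|-cN/2)+o_P(\sqrt N),\qquad b_N=\alpha_N(\lfloor cN/2\rfloor). \tag{13}
$$

### B. Gaussian law

Theorem 1.3 of Ref. [3] concerns graphs with a fixed number $\ell\sim cN/2$ of edges. It states that $(\ln Z-\mathbb E\ln Z)/\sqrt\ell$ converges to a centered Gaussian. The variance $\Sigma^2>0$ is the integral in Eq. (4) minus the integrand at $t=0$, and the latter equals $D^2$. The theorem excludes the discontinuity points of $\beta\mapsto\mathbb E[(\theta+U)/(1+\theta U)]$. By Sec. V A there are none.

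Condition on $|E|$. The result applies to $\ln\Xi-\alpha_N(|E|)$, with a limit that does not depend on $|E|$. By Eq. (13), the edge count adds an independent Gaussian of variance $cD^2/2$ on the scale $\sqrt N$. The total variance is $c(\Sigma^2+D^2)/2=S^2$. Together with Eq. (3), this proves Theorem 2. ∎

### C. Temperature rescaling

Both $\ln k$ and $\ln\Xi$ are Lipschitz in $\beta$ with constant $O(|E|)$; for $\ln k$ this follows from the variational formula for the gap. Apply Theorem 1 on a finite grid of mesh $\varepsilon/\sqrt N$, and let $\varepsilon\to0$. This shows that $\ln k+\ln\Xi=o_P(\sqrt N)$ uniformly in any window of width $O(N^{-1/2})$. Since $\ln Z$ is convex in $\beta$ and its limit is differentiable,

$$
-\ln k(\beta_iz_G)=\ln\Xi(\beta_i)+NA(\beta_i)(z_G-1)+o_P(\sqrt N).
$$

The rescaling therefore drops out of the combination

$$
Y=\frac{\ln\Xi(\beta_1)}{A(\beta_1)}-\frac{\ln\Xi(\beta_2)}{A(\beta_2)} .
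$$

If both rescaled rates collapsed, $Y$ would be deterministic up to $o_P(\sqrt N)$. The Efron–Stein inequality gives $\operatorname{Var}Y=O(N)$, so we would have $\mathbb E|Y-\mathbb EY|=o(\sqrt N)$. But by Eq. (13), $\mathbb E[Y\mid|E|]$ fluctuates as $[\varrho(\beta_1)-\varrho(\beta_2)](|E|-cN/2)$. This is a contradiction.

It remains to study $\varrho$. By Eq. (12),

$$
\varrho(\beta)=\frac{\sinh2\beta}{c\beta}\,\mathcal R,\qquad
\mathcal R=\frac{\mathbb E\ln(1+\theta U)}{\mathbb E[\theta U/(1+\theta U)]} .
$$

The inequalities $0\le\ln(1+z)-z/(1+z)\le z^2$ give

$$
1\le\mathcal R\le1+2(\mathbb Em^2/\mathbb Em)^2 .
$$

In law, $m=\tanh y$. Equation (2) gives $\mathbb Ey=c\,\mathbb Eg(y)$, while differentiation gives $\theta y-g(y)\ge\theta(1-\theta^2)(y-\tanh y)$. Hence $\mathbb E(y-m)=o(\mathbb Ey)$ as $\beta\downarrow\beta_c$. Since $y-m\ge m^3/3$, we get $\mathbb Em^3=o(\mathbb Em)$. By Cauchy–Schwarz, $\mathbb Em^2=o(\mathbb Em)$.

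Thus $\varrho(\beta)\to\sinh(2\beta_c)/(c\beta_c)$ as $\beta\downarrow\beta_c$. This limit is strictly below $\varrho(\beta_2)$ for every $\beta_2>\beta_c$, because $\sinh(2\beta)/\beta$ is strictly increasing. This proves Theorem 3. ∎

## VI. Conclusions

Between the ordering and reconstruction thresholds, one static quantity fixes the activated rate of each sparse ER instance up to a bounded factor. The Arrhenius law with the Bethe barrier holds without any rescaling, and the spread of $\ln k$ between samples is Gaussian and grows as $\sqrt N$. A temperature rescaling may reduce this spread, as observed in Ref. [1], but it does not remove it asymptotically. Multiplying $k$ by $\Xi$ leaves fluctuations of $\ln k$ of order one. Since $\Xi$ can be approximated in randomized polynomial time [20], this gives a practical benchmark for path-sampling methods.

The results have limits. For $c=3$ they cover $0.347<\beta<0.658$, whereas the simulations of Ref. [1] extend to $\beta=1$. For $c\theta^2\ge1$ we have proved only the upper bound $k\le O_P(1)/\Xi$. We have not identified the limiting law of $k\Xi$, and we give no error bounds at finite $N$. The certificate of Sec. III does not require a solvable reaction coordinate, and it may be useful for other disordered ferromagnets.

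## Appendix A: Construction of the vector field

All expectations here refer to $T$ with the free measure. Consider families $\zeta_u,\zeta'_u$ of bounded local functions whose conditional means vanish given the spins outside a ball of fixed radius around $u$. Define

$$
\langle\zeta,\zeta'\rangle=\mathbb E\sum_w\mathbb E[\zeta_o\zeta'_w\mid T].
$$

Only $w$ at bounded distance contribute, and the form is symmetric by mass transport. Integration by parts gives $\langle a\xi,a\xi\rangle=\mathbb E\Gamma_o$. We first find a negative direction using blocks.

Let $\Lambda_u$ be the set of vertices at distance less than $r$ from $u$. Let $\hat\sigma_u$ be the conditional mean of $\sigma_u$ given the spins outside $\Lambda_u$. It is an increasing function of the spins at distance exactly $r$. Put

$$
\zeta_u=\iota_u(\sigma_u-\hat\sigma_u),\qquad \iota_u=\mathbf 1_{\{|B_r(u)|\le n_0\}} .
$$

Condition on the spins outside $\Lambda_o$. By FKG, the covariance of $\sigma_o$ with $\hat\sigma_w$ is nonnegative. Its covariance with $\sigma_w$ vanishes for $w\notin\Lambda_o$. For $w\in\Lambda_o$ it is at most $\theta^{\operatorname{dist}(o,w)}$, since each edge of the path transmits an influence of at most $\theta$. Hence

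$$
\langle\zeta,\zeta\rangle\le\sum_{j<r}(c\theta)^j\le\frac{(c\theta)^r}{c\theta-1},\qquad\langle\xi,\xi\rangle\le1. \tag{A1}
$$

The second bound is the same argument with $r=1$. Integration by parts also gives

$$
\langle\xi,\zeta\rangle\le1-I_r,\qquad
I_r=\mathbb E\Big[s_o\sum_{\operatorname{dist}(o,w)=r}\iota_w\,\partial_o\hat\sigma_w\Big]. \tag{A2}
$$

As $n_0\to\infty$, $I_r$ increases to

$$
I_r^\infty=c^r\,\mathbb E^*[s_o\partial_o\hat\sigma_w].
$$

Under $\mathbb E^*$, the tree is a path $o=v_0,\dots,v_r=w$ with an independent copy of $T$ attached to each vertex. Let $Y_j$ be the field at $v_j$ from its attached tree, frozen at depth $j$. Then $\hat\sigma_w=\tanh X_r$, where

$$
X_1=\beta\sigma_o+Y_1,\qquad X_j=g(X_{j-1})+Y_j .
$$

Since $|g(x)|\le\theta|x|$,

$$
\sum_{j\le r}\max_{\sigma_o}|X_j|\le\frac{\beta+\sum_{j\le r}|Y_j|}{1-\theta}.
$$

We also have $g'(x)\ge\theta e^{-2|x|}$, $\tanh'x\ge e^{-2|x|}$ and $s_o\ge e^{-2\beta\deg o}$. The mean value theorem and Jensen's inequality yield

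$$
I_r^\infty\ge\beta c^r\theta^{r-1}\exp\Big[-2\beta(c+1)-\frac{2}{1-\theta}\Big(\beta+\sum_{j\le r}\mathbb E|Y_j|\Big)\Big].
$$

By (R1), $Y_j\to0$ in probability. It is bounded by $\beta$ times a Poisson variable, so $\mathbb E|Y_j|\to0$. Therefore $I_r^\infty\ge(c\theta)^re^{-o(r)}$.

Choose $r$, and then $n_0$, so that $z=I_r-1$ is positive and $z^2>(c\theta)^r/(c\theta-1)$. Equations (A1) and (A2) give

$$
\langle\zeta+z\xi,\zeta+z\xi\rangle\le\frac{(c\theta)^r}{c\theta-1}-z^2<0 .
$$

We now convert this into a vector field. The heat-bath generator on $\Lambda_u$, with frozen exterior, acts as $\psi\mapsto-\sum_{v\in\Lambda_u}\xi_v\partial_v\psi$. It is invertible on functions of zero conditional mean. Thus

$$
\zeta_u=\sum_{v\in\Lambda_u}a_{u,v}\xi_v ,
$$

where $a_{u,v}$ is a bounded function of $B_r(u)$ and its spins that does not depend on $\sigma_v$. For each $v$, at most $(n_0+1)^r$ centers $u$ contribute. So $a_v=z+\sum_ua_{u,v}$ is bounded and has radius $2r$. By mass transport,

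$$
\langle a\xi,a\xi\rangle=\langle\zeta+z\xi,\zeta+z\xi\rangle<0 .
$$

Finally, set $a_v$ to zero when $B_{2r}(v)$ is not a tree or has more than $n_1$ vertices. For large $n_1$ the form stays negative, by dominated convergence. This proves Lemma 2. ∎

## Appendix B: States above the free measure

### 1. Nonnegative cavity fields

Concavity of $g$ is the usual route to uniqueness of positive cavity fields [2,21]. We combine it with mass transport.

**Lemma 5.** *Let $c\theta>1$, and let $x\ge0$ solve Eq. (2), with $(T,x)$ unimodular. Then almost surely $x\equiv0$ or $x\equiv y$.*

*Proof.* We have $x\le y$, and all fields are bounded by $\beta$ times the degree. Define

$$
(J\varphi)_{u\to v}=\sum_{w\sim u,\,w\ne v}g'(x_{w\to u})\varphi_{w\to u}.
$$

Let $H_u=\sum_{w\sim u}g(x_{w\to u})$ and $C_{uv}=(1-\tanh^2H_u)\,g'(x_{v\to u})$. With $t_1=\tanh x_{u\to v}$ and $t_2=\tanh x_{v\to u}$,

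$$
C_{uv}=\frac{\theta(1-t_1^2)(1-t_2^2)}{(1+\theta t_1t_2)^2}=C_{vu}>0 .
$$

By mass transport, the form

$$
[\varphi,\varphi']=\mathbb E\sum_{v\sim o}C_{ov}\,\varphi_{o\to v}\varphi'_{v\to o}
$$

is symmetric. Moreover,

$$
[J\varphi,\varphi']=\mathbb E\Big[(1-\tanh^2H_o)\sum_{\substack{v,w\sim o\\ v\ne w}}g'(x_{w\to o})g'(x_{v\to o})\,\varphi_{w\to o}\varphi'_{v\to o}\Big]
$$

is symmetric in $\varphi$ and $\varphi'$. Hence $[J\varphi,\varphi']=[\varphi,J\varphi']$.

Put $q=y-x$. Strict concavity of $g$ on $[0,\infty)$ gives $Jq\ge q$ and $Jx\le x$, the latter strictly wherever $x>0$. Therefore

$$
0\le[x-Jx,q]=[x,q-Jq]\le0 .
$$

Almost surely, on every edge,

$$
x_{u\to v}>0\ \Longrightarrow\ x_{v\to u}=y_{v\to u}. \tag{B1}
$$

If $x\not\equiv0$, Eq. (2) provides an infinite backward ray of edges with $x>0$. An infinite $T$ almost surely has more than one end. So for some edge $u\to v$ of the ray, the branch behind $v$ is infinite, and $y_{v\to u}>0$ by (R1). Applying Eq. (B1) twice gives $x=y$ in both directions on this edge.

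Since $g$ is strictly increasing, equality spreads to all edges directed toward this one. Equation (2) then gives it everywhere. ∎

### 2. Proof of Lemma 4

Take a subsequential local limit $(T,\sigma',\sigma)$. It is unimodular, $\sigma'$ is free, and $\sigma'\le\sigma$. The hypothesis on $F$ gives $\mathbb E[a_o\xi_o]=0$ for every vector field. This is the single-site Gibbs equation at the root. Mass transport extends it to all vertices, with independent labels added to break automorphisms. Thus $\sigma$ is a Gibbs state given $T$.

By backward martingale convergence, the fields $x^{(n)}(\sigma)$ converge almost surely to a solution $x$ of Eq. (2). Given $T$ and the tail of $\sigma$, the spins in any finite subtree follow the Ising law with boundary fields $x$. By monotonicity and (R1),

$$
x\ge\lim_nx^{(n)}(\sigma')=0 .
$$

Lemma 5 now splits the event that $T$ is infinite into $\mathcal A_0=\{x\equiv0\}$ and $\mathcal A_+=\{x\equiv y\}$. Both are invariant under a change of root.

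Approximate $\mathcal A_0$ by a local event, with error probability $\varepsilon$. Let $V_0$ be the set of vertices of the finite graph at which that event occurs. By invariance and uniform integrability of the degrees, at most $[o_\varepsilon(1)+o(1)]N$ edges leave $V_0$.

The giant component corresponds in the limit to infinite trees. It therefore has $[\mathbb P(\mathcal A_0)+O(\varepsilon)]N$ vertices in $V_0$ and $[\mathbb P(\mathcal A_+)+O(\varepsilon)]N$ outside. As $\varepsilon\to0$, (R4) forces one of the two probabilities to vanish.

On finite trees $x\equiv y\equiv0$. Hence either $x\equiv0$ almost surely and $\sigma$ is free, or $x\equiv y$ almost surely and $\sigma$ has the plus law. ∎

## References

[1] R. Cipolloni, F. Ricci-Tersenghi and F. Zamponi, *Transition path sampling in Ising models on heterogeneous graphs*, arXiv:2604.18412.

[2] A. Dembo and A. Montanari, Ann. Appl. Probab. **20**, 565 (2010).

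[3] A. Coja-Oghlan, D. Kaaser, M. Rolvien, P. Zakharov and K. Zampetakis, arXiv:2601.08590.

[4] E. Mossel and A. Sly, Ann. Probab. **41**, 294 (2013).

[5] S. Dommers, F. den Hollander, O. Jovanovski and F. Nardi, arXiv:1602.08900.

[6] V. H. Can, R. van der Hofstad and T. Kumagai, arXiv:1912.07798.

[7] R. Gheissari, W. Perkins and C. Yap, arXiv:2511.16620.

[8] R. Bauerschmidt, T. Bodineau and B. Dagallier, arXiv:2310.04609.

[9] R. Gheissari, A. Sly and Y. Sohn, arXiv:2505.15783; V. Paliy and Y. Sohn, arXiv:2610.23777; Z. Li and A. Sly, arXiv:2610.27673.

[10] A. Bovier, S. Marello and E. Pulvirenti, Electron. J. Probab. **26**, 47 (2021).

[11] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994); A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, J. Funct. Anal. **232**, 222 (2006).

[12] R. Holley, Commun. Math. Phys. **23**, 87 (1971); K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu, arXiv:2405.20849.

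[13] A. Montanari, E. Mossel and A. Sly, arXiv:0912.0719.

[14] D. Aldous and R. Lyons, Electron. J. Probab. **12**, 1454 (2007).

[15] R. Lyons, Commun. Math. Phys. **125**, 337 (1989); Ann. Probab. **18**, 931 (1990).

[16] W. Evans, C. Kenyon, Y. Peres and L. J. Schulman, Ann. Appl. Probab. **10**, 410 (2000).

[17] E. Mossel, J. Neeman and A. Sly, arXiv:1202.1499, Theorem 2.4.

[18] M. J. Luczak and C. McDiarmid, Random Struct. Algorithms **18**, 31 (2001).

[19] Ş. Nacu, Probab. Theory Relat. Fields **127**, 177 (2003).

[20] M. Jerrum and A. Sinclair, SIAM J. Comput. **22**, 1087 (1993).

[21] F. Koehler, *Fast convergence of belief propagation to global optima: beyond correlation decay*, NeurIPS (2019).
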